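\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\NE}{\overline{NE}}

\title[MMP for algebraically integrable foliations via klt pairs]{The MMP for algebraically integrable foliations via klt pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 37F75}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Cascini and Spicer on the Minimal Model Program for log canonical algebraically integrable foliations. The main point is a direct proof that an extremal ray which is negative for the foliation is also negative for a klt pair on the same variety.
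\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Minimal Model Program for foliations is now well developed in low dimension (e.g.\ see \cite{McQ08,CS21}) and, in every dimension, for foliations with algebraic leaves. For the latter, Ambro, Cascini, Shokurov and Spicer \cite{ACSS} proved the cone theorem and ran the MMP under a condition called Property $(*)$. A foliation with this property is induced by a morphism, and its MMP is a classical MMP over the base. In general Property $(*)$ only holds after a birational modification, and the problem is to bring the MMP back down to the original variety.

\medskip

This was first done by Cascini and Spicer. The purpose of this note is to give a simpler proof of their result \cite[Theorem 1.1]{CS23}:

\begin{theorem}\label{t_main}
Suppose that flips of $\Q$-factorial klt pairs of dimension $r$ terminate. Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair, where $\Delta\ge0$ is a $\Q$-divisor, and let $\F$ be an algebraically integrable foliation of rank $r$ on $X$ such that $(\F,\Delta)$ is log canonical.

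Then there is a $(K_\F+\Delta)$-MMP $X\dashrightarrow X'$ for which the induced foliated pair $(\F',\Delta')$ satisfies one of the following:
\begin{enumerate}
\item $K_{\F'}+\Delta'$ is nef; or
\item $-(K_{\F'}+\Delta')$ is ample over $Y$, for some contraction $X'\to Y$ onto a normal projective variety with $\dim Y<\dim X$ and $\rho(X'/Y)=1$.
\end{enumerate}
In fact, the MMP with scaling of any ample $\Q$-divisor can be run, and it always ends in this way.
\end{theorem}

In \cite{CS23}, the contraction and the flip of an extremal ray are built from three MMPs. The first produces the modification, the second is a foliated MMP on it, and the third removes the exceptional divisors. One then has to identify the output, and rays of fibre type need a separate bend and break argument. Liu, Meng and Xie \cite{LMX} made this construction independent of termination of flips, using core models and the MMP for generalised foliated quadruples of \cite{CHLX}. In \cite{CHL24} it was extended to adjoint foliated structures, the last MMP being that of a generalised pair.

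We stop after the second MMP, and we use it only to choose a divisor on $X$. This gives a klt pair $(X,\Theta)$ which is negative on the given ray (Theorem \ref{t_klt}). The contraction, the flip and the singularities of the new variety then all come from the classical theory. There is no third MMP, no distinction between types of rays, and no need for generalised pairs. The statement of Theorem \ref{t_klt} is essentially known: in \cite{CHL25} the corresponding Fano type property is deduced from the MMP for adjoint foliated structures. What is new is that it has a short proof and can come first.

From the theory of foliations we only use the cone theorem and the basic properties of toroidal foliations, both taken from \cite{ACSS}. We use no result of \cite{CS23,LMX,CHL25}, nor the recent preprints on the existence of minimal models in all dimensions, such as \cite{OAI,HW}.

\subsection{Sketch of the proof}
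Let $L=K_\F+\Delta+A$ be nef, with $A$ ample. For $c\gg0$, the divisor $cL-(K_X+\Delta)$ is a multiple of $K_\F+\Delta+M$ with $M$ ample. Hence a foliated MMP on the modification makes it nef and big. This MMP is $L$-trivial and stays within klt varieties. A general member $Q$ of the $\Q$-linear system therefore gives a klt pair on the output. Since $K_X+\Delta+Q\sim_\Q cL$, this pair is crepant to $(X,\Delta+Q)$, which is therefore klt too. A small perturbation of $\Delta+Q$ gives $\Theta$.

For termination we follow \cite{CS23}: we lift the MMP to the modification and apply special termination to each fibre over the base. This is the only place where the hypothesis in dimension $r$ is used. In \cite[Lemma 2.5]{CS23}, the passage from single fibres to the whole base is attributed to Noetherian induction. We could not see how this excludes infinitely many flips lying over distinct points. We exclude them, for an MMP with scaling, by a short lemma on the openness of nefness (Lemma \ref{l_open}). This suffices for Theorem \ref{t_main}; we make no claim about arbitrary sequences of flips.

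\subsection{Acknowledgements}
Several ideas used below are borrowed. The modification in Proposition \ref{p_model} is that of \cite[Theorem 3.10]{ACSS} and \cite[Theorem 2.4]{CS23}. Interpolating between $K_\F$ and $K_X$, and making an MMP trivial for a nef divisor by means of the length of extremal rays, are both done in \cite{CS23,CHL24}. Pulling a boundary back along an anticanonical MMP is a standard device in Shokurov's theory of complements (cf.\ \cite[\S 6.1]{Bir19}). The proof of Lemma \ref{l_fibre} is Shokurov's special termination, as presented in \cite{Fuj07}. The stabilisation argument in Lemma \ref{l_open} is modelled on one of Hacon for multiplier ideals \cite{Hac04}.

\section{Preliminaries}

\subsection{Notation and preliminary results}
The ground field is algebraically closed of characteristic zero, and our terminology is that of \cite{KM98}. All divisors are $\Q$-divisors. Boundaries are effective, except when we say {\bf sub-klt}. Given $f\colon W\to Z$, we write $D\sim_fD'$ if $D-D'$ is $\Q$-linearly equivalent to a pull-back from $Z$. Along a sequence of birational maps $V=V_1\dashrightarrow V_2\dashrightarrow\cdots$, the subscript $i$ denotes the strict transform on $V_i$.

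A {\bf step} of a $D$-MMP is the divisorial contraction or the flip of a $D$-negative extremal ray. We write it as $V\to Y\leftarrow V^+$, with $V^+=Y$ in the divisorial case. Let $\Lambda\subset Y$ be the image of the exceptional locus, and let $p,q$ be birational morphisms from a normal projective variety onto $V,V^+$. By the negativity lemma \cite[Lemmas 3.38 and 3.39]{KM98},
\begin{equation}\label{e_neg}
p^*D=q^*D^++N,
\end{equation}
where $N\ge0$ is $q$-exceptional and its support is the preimage of $\Lambda$.

A $D$-MMP is {\bf with scaling of $A$} if its $i$-th ray is trivial for $D_i+\lambda_iA_i$, where
\[
\lambda_i\coloneqq\min\{t\ge0\mid D_i+tA_i\text{ is nef}\}.
\]
The numbers $\lambda_i$ are rational and non-increasing. If $A$ is nef and $i$ is the first index with $\lambda_i\le t$, then $D_i+tA_i$ is nef and the earlier steps are $(D+tA)$-negative.

We collect the classical results that we need.

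\begin{theorem}\label{t_classical}
Let $(V,\Theta)$ be a pair of dimension $n$, projective over a quasi-projective variety $U$.
\begin{enumerate}
\item Assume that $(V,\Theta)$ is $\Q$-factorial and klt. Then every $(K_V+\Theta)$-negative extremal ray over $U$ can be contracted, and Cartier divisors which are trivial on the ray descend to Cartier divisors. Flips exist, and each step gives a $\Q$-factorial klt pair \cite[Chapter 3]{KM98}, \cite[Corollary 1.4.1]{BCHM}.
\item If in addition $\Theta$ is big over $U$, then every $(K_V+\Theta)$-MMP over $U$ with scaling of a semi-ample divisor terminates \cite[Corollary 1.4.2]{BCHM}.
\item If $(V,\Theta)$ is log canonical, then every $(K_V+\Theta)$-negative extremal ray over $U$ contains a curve $C$ with $-(K_V+\Theta)\cdot C\le2n$ \cite{Kaw91}, \cite[Theorem 1.1]{Fuj11}.
\item If $V$ is projective, then the non-log canonical locus of $(V,\Theta)$ is the zero set of an ideal sheaf $\mathcal J$ such that $H^i(V,\mathcal J\otimes\mathcal O_V(N))=0$ whenever $i>0$, $N$ is Cartier and $N-(K_V+\Theta)$ is ample \cite[\S 7 and Theorem 8.1]{Fuj11}.
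\end{enumerate}
\end{theorem}

The first lemma is standard.

\begin{lemma}\label{l_lift}
Let $V\to T\leftarrow V^+$ be birational morphisms of normal projective varieties such that $V\dashrightarrow V^+$ extracts no divisor. Let $D$ be a divisor on $V$ with transform $D^+$, and assume that $-D$ and $D^+$ are ample over $T$. Let $\pi\colon V'\to V$ be a projective birational morphism, and let $V'\dashrightarrow V''$ be a $\pi^*D$-MMP over $T$ after which the transform $D''$ of $\pi^*D$ is nef over $T$.

Then $V''\dashrightarrow V^+$ is a morphism and $D''$ is the pull-back of $D^+$.
\end{lemma}

\begin{proof}
Take a common resolution, with maps $p,q,u$ to $V,V^+,V''$. By the negativity lemma, $p^*D=q^*D^++N_1=u^*D''+N_2$, where $N_1\ge0$ is $q$-exceptional and $N_2\ge0$ is $u$-exceptional. As $N_1-N_2$ is $q$-nef and $N_2-N_1$ is $u$-nef, the same lemma gives $N_1=N_2$. Thus $q^*D^+=u^*D''$. Since $D^+$ is ample over $T$, the map $q$ contracts the fibres of $u$.
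\end{proof}

Openness of nefness would follow from the MMP for the total space (cf.\ \cite[\S 8]{Fuj22}; see also \cite{Ser26}). The following version needs no termination statement.

\begin{lemma}\label{l_open}
Let $f\colon W\to Z$ be a contraction of projective varieties, let $(W,B)$ be a log canonical pair and let $D\sim_fK_W+B$. Let $z\in Z$ be a closed point such that, for every ample divisor $H$, the stable base locus of $D+H$ is disjoint from $f^{-1}(z)$.

Then $D$ is nef over an open neighbourhood of $z$.
\end{lemma}

\begin{proof}
Let $n=\dim W$. Fix a very ample divisor $H$ and a positive integer $m$ such that $\frac m{2n}D$ is Cartier. For $j\ge1$, let $V_j$ be the intersection of the non-log canonical loci of the pairs $(W,B+G)$, where $0\le G\sim_\Q mD+\frac1jH$. By Bertini's theorem, $V_j\cap f^{-1}(z)=\emptyset$ and $V_j\subset V_{j+1}$. Finitely many divisors $G$ suffice to cut out $V_j$. Choose $l$ such that the corresponding divisors $lG$ span a linear system, and let $lG_j$ be a general member. By Bertini's theorem on a log resolution of this system, $V_j$ is the non-log canonical locus of $(W,B+G_j)$.

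Fix a Cartier divisor $N$ such that $N-(K_W+B+mD)-(n+1)H$ is ample. By Theorem \ref{t_classical}(4) and Castelnuovo--Mumford regularity, every $V_j$ is cut out by sections of $\mathcal O_W(N)$. The spaces of sections vanishing on $V_j$ decrease with $j$ and are finite dimensional. Hence $V_j$ is a fixed closed set $V$ for $j\gg0$. Let $U\coloneqq Z\setminus f(V)$, so that $z\in U$.

If $D$ is not nef over $U$, then there is a $D$-negative extremal ray $R$ of $\NE(f^{-1}(U)/U)$. Take $j\gg0$, so that $(D+\frac1jH)\cdot R<0$. The pair $(W,B+G_j)$ is log canonical over $U$, and $K_W+B+G_j\sim_fmD+(D+\frac1jH)$. By Theorem \ref{t_classical}(3), there is a curve $C$ in $R$ with
\[
2n\ge-(K_W+B+G_j)\cdot C>-mD\cdot C\ge2n,
\]
which is absurd.
\end{proof}

\subsection{Foliations}
A {\bf foliation} $\F$ on a normal variety $X$ is a saturated subsheaf $T_\F\subset T_X$ closed under the Lie bracket, and $K_\F$ is defined by $\mathcal O_X(-K_\F)\simeq\det T_\F$. It is {\bf algebraically integrable} if it is induced by a dominant rational map $X\dashrightarrow Z$. In this case, for a prime divisor $E$ on or over $X$, we set $\epsilon(E)=1$ if $E$ dominates $Z$ and $\epsilon(E)=0$ otherwise. Given $\Delta\ge0$ with $K_\F+\Delta$ $\Q$-Cartier, the pair $(\F,\Delta)$ is {\bf log canonical} if its discrepancies satisfy $a(E,\F,\Delta)\ge-\epsilon(E)$ for all $E$. Then every component of $\Delta$ dominates $Z$ (cf.\ \cite[Remark 2.3]{CS21}). By \eqref{e_neg}, steps of a $(K_\F+\Delta)$-MMP preserve log canonicity.

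\begin{theorem}[{Cone theorem, \cite[Theorem 3.9]{ACSS}}]\label{t_cone}
Let $(\F,\Delta)$ be a log canonical algebraically integrable foliated pair on a normal projective variety $X$.

Then every $(K_\F+\Delta)$-negative extremal ray of $\NE(X)$ is spanned by a curve $C$ tangent to $\F$ with $-(K_\F+\Delta)\cdot C\le2\dim X$.
\end{theorem}

Here {\bf tangent} means that $C$ is the image of a curve in a fibre of an equidimensional contraction which induces $\F$ on some higher birational model of $X$.

\begin{remark}\label{r_cone}
Let $K=K_\F+\Delta$. We record three usual consequences.
\begin{enumerate}
\item If $\F$ is induced by a morphism, then this morphism contracts the curves $C$, by the rigidity lemma \cite[Lemma 1.6]{KM98}.
\item If $H$ is ample, then the curves $C$ with $(K+H)\cdot C<0$ have bounded degree, so they span finitely many rays. Hence each $K$-negative extremal ray $R$ is cut out on $\NE(X)$ by a nef divisor $L$. After replacing $L$ by a multiple, $L-K$ is ample by Kleiman's criterion.
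\item Assume that $K$ is not nef but $K+tA$ is nef for some $t>0$. The numbers $-K\cdot C$ take finitely many values, and the numbers $A\cdot C$ are positive with bounded denominators. So $-K\cdot C/A\cdot C$ attains a maximum $\lambda$, and $K+\lambda A$ is nef. This provides the ray required by an MMP with scaling. The same holds over a projective base, as the relative cone is a face of $\NE(X)$.
\end{enumerate}
\end{remark}

\subsection{Fibred pairs}
Let $f\colon(W,\Sigma_W)\to(Z,\Sigma)$ be an equidimensional toroidal contraction of projective toroidal embeddings without self-intersection, where $W$ is $\Q$-factorial and $(Z,\Sigma)$ is log smooth. Let $0\le B\le\Sigma_W$ be a divisor whose vertical part is the reduced divisor $f^{-1}(\Sigma)$. We call $(W/Z,B)$ a {\bf toroidal fibred pair}. A {\bf fibred pair} is obtained from a toroidal one by finitely many steps of a $(K_W+B)$-MMP over $Z$. This is a special case of Property $(*)$.

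Let $(W/Z,B)$ be a fibred pair, let $\G$ be the foliation induced by $f\colon W\to Z$ and let $B^h$ be the horizontal part of $B$. Then $W$ is $\Q$-factorial and klt, both $(W,B)$ and $(\G,B^h)$ are log canonical, and
\[
D\coloneqq K_\G+B^h\sim_fK_W+B.
\]
Indeed, in the toroidal case the statements about $\G$ are \cite[Lemma 3.1 and Proposition 3.6]{ACSS}. All the properties persist along the MMP, by \eqref{e_neg} and because each step is a step for the klt pair $(W,(1-s)B)$ with $0<s\ll1$.

By Remark \ref{r_cone}(1), every $D$-negative extremal ray of $\NE(W)$ is contracted by $f$, and so it is $(K_W+B)$-negative. Thus \emph{we may run a $D$-MMP, and every $D$-MMP is a $(K_W+B)$-MMP over $Z$}. We use this freely.

\begin{proposition}\label{p_model}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair and let $\F$ be an algebraically integrable foliation such that $(\F,\Delta)$ is log canonical.

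Then there are a fibred pair $(W/Z,B)$ and a birational morphism $\pi\colon W\to X$ such that $\G=\pi^{-1}\F$ and the following hold:
\begin{enumerate}
\item $D=\pi^*(K_\F+\Delta)$.
\item Write $K_W+\Gamma=\pi^*(K_X+\Delta)$ and $B_s\coloneqq(1-s)B+s\Gamma$. Then $\Gamma\le B$, and $(W,B_s)$ is klt for $0<s\ll1$.
\item If $A$ is ample on $X$, then $D+\pi^*A\sim_fK_W+\Theta$ for some klt pair $(W,\Theta)$ with $\Theta$ big. In particular, $\lambda_i\to0$ in any infinite $D$-MMP with scaling of $\pi^*A$.
\end{enumerate}
\end{proposition}

We call $\pi$ a {\bf fibred model} of $(\F,\Delta)$.

\begin{proof}
By \cite{AK00} (see \cite[Theorem 2.2]{ACSS}), there are a birational morphism $\pi\colon W\to X$ and a toroidal contraction $f$ as above, inducing $\pi^{-1}\F$, such that $\Sigma_W$ contains $\pi_*^{-1}\Delta$ and all the exceptional divisors. Let $B$ be the sum of $\pi_*^{-1}\Delta$, the horizontal exceptional divisors and $f^{-1}(\Sigma)$. Then every exceptional divisor has coefficient one in $B$. Since $(\F,\Delta)$ is log canonical, $D=\pi^*(K_\F+\Delta)+E$ with $E\ge0$ exceptional.

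Let $H$ be ample on $W$ and write $H=\pi^*\pi_*H-F$. Run a $D$-MMP over $X$ with scaling of $H$; it is a $(K_W+B)$-MMP over $X\times Z$. For $t>0$, the divisor $B+tH=(1-s)B+(sB+tH)$ is $\Q$-linearly equivalent to a big klt boundary. So, by Theorem \ref{t_classical}(2), $\lambda_i$ becomes as small as we like. The exceptional divisor $E_i-\lambda_iF_i$ is nef over $X$, hence $E_i\le\lambda_iF_i$ by the negativity lemma. For $\lambda_i$ small this forces $E_i=0$. Replacing $W$ by $W_i$, we get (1).

The divisors $B-\pi_*^{-1}\Delta$ and $\Gamma-\pi_*^{-1}\Delta$ are effective and exceptional respectively, and each exceptional divisor has coefficient one in $B$ and less than one in $\Gamma$. Thus $\Gamma\le B$, and $B_s\ge0$ for small $s$. As $(W,B)$ is log canonical and $(W,\Gamma)$ is sub-klt, (2) follows. Finally,
\[
D+\pi^*A\sim_fK_W+B_s+\pi^*\bigl(A+s(K_\F-K_X)\bigr),
\]
and the last term is big and semi-ample for small $s$. This gives $\Theta$. Applying this to $tA$, Theorem \ref{t_classical}(2) shows that, for each $t>0$, only finitely many steps have $\lambda_i>t$.
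\end{proof}

The rest of this section is only needed for termination.

\begin{lemma}\label{l_fibre}
Suppose that flips of $\Q$-factorial klt pairs of dimension $r$ terminate. Let $(W/Z,B)$ be a fibred pair with $\dim W-\dim Z=r$, and let $z\in Z$ be a closed point.

Then, in any $D$-MMP, the exceptional loci of all but finitely many steps are disjoint from the fibre over $z$.
\end{lemma}

\begin{proof}
Taking products with projective spaces, we see that the hypothesis holds in every dimension $d\le r$. Write the steps as $W_i\to Y_i\leftarrow W_{i+1}$, and let $\Lambda_i\subset Y_i$ be as in \eqref{e_neg}.

By adding steps at the beginning, we may assume that $(W/Z,B)$ is toroidal. Shrink $Z$ around $z$, add general hypersurfaces through $z$ to $\Sigma$ until $z$ is a stratum, and add their pull-backs to $\Sigma_W$ and to each $B_i$. The first pair is still toroidal (cf.\ the proof of \cite[Proposition 2.16]{ACSS}), so every $(W_i,B_i)$ is log canonical. The fibre of $W_i$ over $z$ is an intersection of unions of components of $\lfloor B_i\rfloor$. Hence it is a union of log canonical centres \cite[Theorem 9.1]{Fuj11}; here $W_i$ itself counts as a centre.

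By \eqref{e_neg}, every centre of $(W_i,B_i)$ is the transform of a centre of $(W,B)$ at whose generic point $W\dashrightarrow W_i$ is an isomorphism. In particular, the centres over $z$ have dimension at most $r$. After discarding finitely many steps and renumbering, we may assume that all steps are flips and that no centre is contained in a flipping locus. We show by induction on $d$ that the flipping loci are eventually disjoint from each centre of dimension $d$ over $z$. The case $d=0$ is done.

Fix such a centre with $d\ge1$, and let $S_i$ be the normalisation of its transform on $W_i$. As the pair is toroidal at its generic point, it is the last term of a chain of centres starting from $W_i$, each a divisor in the previous one. Repeated divisorial adjunction \cite[\S 4.1]{Kol13} gives a projective log canonical pair $(S_i,\Theta_i)$ with
\[
K_{S_i}+\Theta_i=(K_{W_i}+B_i)|_{S_i}.
\]
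The coefficients of $\Theta_i$ lie in a DCC set independent of $i$ \cite[3.45]{Kol13}. Every non-klt centre of $(S_i,\Theta_i)$ maps into a smaller centre of $(W_i,B_i)$. Otherwise, near a general point of its image, we could add to $B_i$ a small multiple of a hypersurface containing this image and remain log canonical, contradicting adjunction. So, by induction, we may assume for all $i$ that no point of the non-klt locus of $(S_i,\Theta_i)$ lies over $\Lambda_i$. Restricting \eqref{e_neg} to the centre, we get
\begin{equation}\label{e_disc}
a(P,S_i,\Theta_i)\le a(P,S_{i+1},\Theta_{i+1})
\end{equation}
for every divisor $P$ over $S_i$, with strict inequality exactly when $P$ lies over $\Lambda_i$.

Suppose that a prime divisor $P\subset S_{i+1}$ lies over $\Lambda_i$. Then $a(P,S_1,\Theta_1)<0$ by \eqref{e_disc}. The centre of $P$ on $S_1$ is not in the non-klt locus, since all our maps are isomorphisms near this locus. There are only finitely many such $P$ \cite[Proposition 2.36]{KM98}. Each time a given $P$ occurs, its coefficient in $\Theta_{i+1}$ is smaller than the time before. By the DCC, we may therefore assume that no $P$ occurs. Then $S_i\dashrightarrow S_{i+1}$ extracts no divisor and sends $\Theta_i$ to $\Theta_{i+1}$. Thus Lemma \ref{l_lift} applies to $K_{S_i}+\Theta_i$ and $S_i\to T_i\leftarrow S_{i+1}$, where $T_i$ is the normalisation of the image of $S_i$ in $Y_i$.

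Let $(S',\Theta')\to(S_1,\Theta_1)$ be a crepant $\Q$-factorial dlt model \cite[\S 10]{Fuj11}, and run a $(K_{S'}+\Theta')$-MMP over $T_1$. The contracted curves lie over $\Lambda_1$, so they are disjoint from $\lfloor\Theta'\rfloor$. Hence this is an MMP for the klt pair $(S',\Theta'-\lfloor\Theta'\rfloor)$, and it terminates. By Lemma \ref{l_lift} its output is a crepant dlt model of $(S_2,\Theta_2)$, and we continue over $T_2,T_3,\dots$. Altogether we obtain a single MMP for a $\Q$-factorial klt pair of dimension $d$, which must be finite. So, for $i\gg0$, equality holds in \eqref{e_disc} for all $P$, and no point of $S_i$ lies over $\Lambda_i$.
\end{proof}

\begin{proposition}\label{p_term}
Under the assumptions of Theorem \ref{t_main}, let $\pi\colon W\to X$ be a fibred model and let $A$ be the pull-back of an ample divisor on $X$.

Then every $D$-MMP with scaling of $A$ terminates.
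\end{proposition}

\begin{proof}
Suppose not. Then $\lambda_j\to0$ by Proposition \ref{p_model}(3). Fix a closed point $z\in Z$. By Lemma \ref{l_fibre}, there is an $i$ such that every step from $W_i$ on is an isomorphism near the fibre over $z$.

Given an ample divisor $H$ on $W_i$, choose $j>i$ such that $H-\lambda_jA_i$ is ample. Let $p,q$ be the projections from the normalised graph of $W_i\dashrightarrow W_j$. They are isomorphisms near the fibre over $z$, and
\[
p^*(D_i+H)=q^*(D_j+\lambda_jA_j)+p^*(H-\lambda_jA_i)+N,
\]
where $N\ge0$ is disjoint from this fibre. The first term on the right is nef. Since $W_i$ is $\Q$-factorial, the second is the sum of an ample divisor and an effective $p$-exceptional divisor. Thus the stable base locus of $D_i+H$ is disjoint from the fibre over $z$.

By Lemma \ref{l_open}, $D_i$ is nef over a neighbourhood $U$ of $z$, so all later steps are isomorphisms over $U$. Finitely many such open sets cover $Z$, and we get a contradiction.
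\end{proof}

\section{The MMP for algebraically integrable foliations}

The following result is the heart of the proof. It does not assume termination of flips.

\begin{theorem}\label{t_klt}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair and let $\F$ be an algebraically integrable foliation such that $(\F,\Delta)$ is log canonical. Let $A$ be an ample divisor such that $L\coloneqq K_\F+\Delta+A$ is nef.

Then there are a klt pair $(X,\Theta)$ with $\Theta\ge\Delta$ and a rational number $c>0$ such that $cL-(K_X+\Theta)$ is ample.
\end{theorem}

\begin{proof}
Let $n=\dim X$. Choose a rational number $0<\varepsilon<1$ such that $M_0\coloneqq A-\varepsilon(K_X+\Delta)$ is ample, and a positive integer $m$ such that $\frac m{2n}L$ is Cartier. Then $M\coloneqq M_0+mL$ is ample. Set
\[
P\coloneqq K_\F+\Delta+M=(m+1)L-\varepsilon(K_X+\Delta).
\]
Let $\pi\colon W\to X$ be a fibred model, with the notation of Proposition \ref{p_model}.

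\medskip

We first make $P$ nef and big. Since $K_W+B\sim_f\pi^*(L-A)$, we have
\[
D+\pi^*M=\pi^*P\sim_f\pi^*\bigl((m+1-\varepsilon)L+\varepsilon A\bigr)+\varepsilon(B-\Gamma),
\]
which is big over $Z$. Hence $D+t\pi^*M$ is big over $Z$ for some rational $0<t<1$. Run a $D$-MMP with scaling of $\pi^*M$. As it is an MMP over $Z$, it cannot meet a ray of fibre type while $\lambda_i>t$. So, by Proposition \ref{p_model}(3), we reach $\lambda_i\le t$. It follows that $D+t\pi^*M$ is pseudo-effective, and so $P$ is big. Let $\varphi\colon W\dashrightarrow W'$ be the composition of the steps with $\lambda_i>1$. These steps are $\pi^*P$-negative, and $P'\coloneqq\varphi_*\pi^*P$ is nef and big.

\medskip

Next, we show that every step of $\varphi$ is $\pi^*L$-trivial. By Proposition \ref{p_model}(3), applied to $M_0$, there is a klt pair $(W,\Psi)$ with
\[
\pi^*P\sim_fK_W+\Psi+m\pi^*L.
\]
Assume that the steps before $W_i$ are $\pi^*L$-trivial, and let $L_i$ be the transform of $\pi^*L$. Then these steps are $(K_W+\Psi)$-negative, so $(W_i,\Psi_i)$ is klt and $\frac m{2n}L_i$ is nef and Cartier. The next ray of $\varphi$ is negative for $K_{W_i}+\Psi_i+mL_i$, hence for $K_{W_i}+\Psi_i$. By Theorem \ref{t_classical}(3), it contains a curve $C$ with
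\[
0\le mL_i\cdot C<-(K_{W_i}+\Psi_i)\cdot C\le2n.
\]
Thus $L_i\cdot C=0$, as claimed.

\medskip

We now choose the boundary. The finitely many steps of $\varphi$ are $(K_W+B)$-negative, so they are $(K_W+B_s)$-negative for some small $s>0$. Hence $(W',\varphi_*B_s)$ is klt. As $P'$ is nef and big, there is a divisor $0\le Q'\sim_\Q\frac1\varepsilon P'$ such that $(W',\varphi_*B_s+Q')$ is klt. Since $\Gamma\le B_s$, the pair $(W',\varphi_*\Gamma+Q')$ is sub-klt.

Let $p\colon V\to X$ and $q\colon V\to W'$ be a common resolution dominating $W$. Then $p^*P=q^*P'+N$, where $N\ge0$ is $q$-exceptional. So $q^*Q'+\frac1\varepsilon N=p^*Q$ for some $0\le Q\sim_\Q\frac1\varepsilon P$. Setting $c=(m+1)/\varepsilon$, we have
\[
K_X+\Delta+Q\sim_\Q cL.
\]
The divisor
\[
p^*(K_X+\Delta+Q)-q^*(K_{W'}+\varphi_*\Gamma+Q')
\]
is $q$-exceptional. It is also $\Q$-linearly equivalent to $c(p^*L-q^*\varphi_*\pi^*L)$, which is zero because $\varphi$ is $\pi^*L$-trivial. By the negativity lemma it vanishes. Therefore $(X,\Delta+Q)$ is klt.

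Finally, $Q$ is big, so $Q\sim_\Q H+F$ with $H$ ample and $F\ge0$. Let $\Theta\coloneqq\Delta+(1-\delta)Q+\delta F$ for a small rational $\delta>0$. Then $(X,\Theta)$ is klt and $cL-(K_X+\Theta)\sim_\Q\delta H$.
\end{proof}

\begin{corollary}\label{c_steps}
Let $X$, $\F$ and $\Delta$ be as in Theorem \ref{t_klt}, and let $R$ be a $(K_\F+\Delta)$-negative extremal ray.

Then the contraction $X\to Y$ of $R$ exists, $Y$ is projective and $\rho(X/Y)=1$. If the contraction is small, then its flip exists. After a divisorial contraction or a flip, the assumptions on $X$, $\F$ and $\Delta$ still hold.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t_klt} to the divisor $L$ of Remark \ref{r_cone}(2). As $L\cdot R=0$, we get $(K_X+\Theta)\cdot R<0$, and Theorem \ref{t_classical}(1) applies. Over $Y$, the divisor $K_\F+\Delta$ is numerically a positive multiple of $K_X+\Theta$, so the two have the same flip. After the step, $(X^+,\Theta^+)$ is $\Q$-factorial and klt. Since $\Delta^+\le\Theta^+$, so is $(X^+,\Delta^+)$. The foliated pair remains log canonical by \eqref{e_neg}.
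\end{proof}

\begin{remark}
By the classical base point free theorem, the divisor $L$ in Theorem \ref{t_klt} is semi-ample. In our setting, this recovers the semi-ampleness theorem of \cite{LMX}.
\end{remark}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{t_main}]
Let $A$ be an ample divisor on $X$. By Corollary \ref{c_steps} and Remark \ref{r_cone}(3), we may run a $(K_\F+\Delta)$-MMP with scaling of $A$. If it stops, then (1) or (2) holds. Suppose that it has infinitely many steps $X_i\to Y_i\leftarrow X_{i+1}$, with scaling numbers $\lambda_i>0$, and write $K_i=K_{\F_i}+\Delta_i$.

Let $\pi\colon W\to X$ be a fibred model. We construct a $D$-MMP with scaling of $\pi^*A$ which passes through models $\pi_i\colon W^{(i)}\to X_i$ on which the transforms of $D$ and $\pi^*A$ are $\pi_i^*K_i$ and $\pi_i^*A_i$. We start with $W^{(1)}=W$.

Given $W^{(i)}$, run a $\pi_i^*K_i$-MMP over $Y_i$. It has at least one step, as $K_i$ is not nef over $Y_i$. The divisor $\pi_i^*(K_i+\lambda_iA_i)$ is nef and is pulled back from $Y_i$, so these steps continue our MMP with scaling. By Proposition \ref{p_term}, they end with a minimal model $W^{(i+1)}$ over $Y_i$. By Lemma \ref{l_lift}, there is a morphism $\pi_{i+1}\colon W^{(i+1)}\to X_{i+1}$, and the transform of $D$ is $\pi_{i+1}^*K_{i+1}$. Since $K_i+\lambda_iA_i$ is pulled back from $Y_i$, it follows that the transform of $\pi^*A$ is $\pi_{i+1}^*A_{i+1}$.

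We have produced an infinite $D$-MMP with scaling of $\pi^*A$. This contradicts Proposition \ref{p_term}.
\end{proof}

\section{Some open problems}

The scaling enters Proposition \ref{p_term} through the hypothesis of Lemma \ref{l_open}. For an arbitrary MMP, Lemma \ref{l_fibre} still shows that each fibre is modified only finitely often, but our argument does not bound the number of fibres which are modified.

\begin{question}
Is there an equally direct argument showing that termination of klt flips in dimension $r$ implies the termination of every $D$-MMP on a fibred pair of relative dimension $r$?
\end{question}

By the lifting argument above, this would give the termination of every $(K_\F+\Delta)$-MMP in Theorem \ref{t_main}.

\medskip

The conclusion of Theorem \ref{t_klt} forces $X$ to carry a klt pair. Our method therefore says nothing about the following problem, which is raised in \cite{CHL24,CHL25}.

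\begin{question}
Do contractions and flips exist for log canonical algebraically integrable foliations on an arbitrary normal projective variety?
\end{question}

\end{document}
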